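\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Def}{\operatorname{Def}}
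\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\KL}{\operatorname{KL}}

\title{Sharp finite-sample regret of the Gaffke\\ confidence interval for bounded means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaffke's confidence interval for the mean of iid data in $[0,1]$ was recently shown to be first-order efficient in three asymptotic regimes, each with a fixed sampling law. We prove one finite-sample inequality that covers all sample sizes, all laws and all tail levels $\alpha<1/2$. Put $h=\log(1/\alpha)$. The expected shortfall of the Gaffke lower endpoint below the mean exceeds that of any valid bound, even one designed for the true law, by at most $\{\frac12\alpha^{1/n}\log(1+h)+C\}/n$, where $C$ is an absolute constant. The excess is at most $70/n$ if the variance is at least $32h/n$. As a consequence, the expected width of the interval is within a factor $1+O(\log h/h)$ of that of every confidence set with the same coverage, uniformly in $n$ and in the law. We then show that no procedure can avoid the logarithmic term, and we find the exact constants. Up to $O(\log\log h)/n$, the worst-case regret is $\alpha^{1/n}\log h/(2n)$ for Gaffke's bound and $\alpha^{1/n}\log h/(4n)$ for the best valid bound, which we construct.
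\end{abstract}

\section{Introduction}

Given iid observations $X_1,\dots,X_n$ in $[0,1]$, how short can a confidence interval for their mean be, if its coverage must hold under every law? A leading candidate comes from a test of \citet{Gaffke}. Its endpoints, studied by \citet{LMT}, are quantiles of averages of the data with uniform Dirichlet weights. Its validity was proved by \citet{VT}.

\citet{Ming} showed that this interval is first-order efficient in three regimes. At a fixed level its width matches that of the Wald interval. When the level vanishes subexponentially or exponentially in $n$, its endpoints attain lower bounds that hold for all valid intervals. In the exponential regime the benchmark is due to \citet{DBJ}, who strengthened a bound of \citet{SR}. Among related results, \citet{ZD} give first-order limits on the local power of nonparametric mean tests, \citet{PR} prove Bahadur efficiency of a likelihood ratio test built on Gaffke's statistic, and \citet{BLM} prove optimality among bounds that order the samples as Gaffke's does. These results do not say how much an arbitrary valid procedure can gain over Gaffke's at a given sample size.

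Our first result answers that question for every $n$, every law and every tail level $\alpha<1/2$. We measure a lower confidence bound by its expected shortfall below the mean. Its regret is the largest amount by which another valid bound can reduce this shortfall. With $h=\log(1/\alpha)$, the regret of Gaffke's bound is at most
\[
\frac{\frac12\alpha^{1/n}\log(1+h)+C}{n}.
\]
The competitor may be randomized and may be chosen with knowledge of the true law. The variance may be arbitrarily small or zero.

It is natural to hope that the logarithm can be dropped, for Gaffke's bound or at least for some other. Our second result is that it cannot. The constant $1/2$ is exact for Gaffke's bound, and the minimax regret over all valid bounds is given by the same formula with $1/4$, in both cases up to $O(\log\log h)/n$. Thus Gaffke's bound has the optimal order of regret, and it misses the optimal constant by a factor of two.

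One tool may be useful elsewhere. We bound the tail of a Dirichlet average by a normal tail, evaluated at the root of an empirical likelihood ratio, with no error term. For beta laws such bounds are due to \citet{AD}; see also \citet{ZS}. \citet{BMNTV} proved a Dirichlet version by the saddle-point method. It carries a factor $1+\varepsilon$ and requires the two extreme values to have Dirichlet parameters of order at least $\varepsilon^{-2}$, which need not hold for Gaffke's average.

Section~\ref{sec:setup} defines the regret and compares Gaffke's bound with betting bounds. Section~\ref{sec:upper} gives the finite-sample efficiency theorem. Section~\ref{sec:minimax} proves its sharpness and determines the minimax regret. Section~\ref{sec:discussion} lists what remains open. The longer proofs are in the appendix.

\section{The Gaffke interval and its regret}\label{sec:setup}

The observations are iid with law $P$ on $[0,1]$, mean $\mu$ and variance $\sigma^2$. The symbols $\Pp$ and $\E$ refer to sampling from $P$, and a subscript indicates another law. Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. For $\alpha\in(0,1/2)$, write
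\[
h=\log(1/\alpha),\qquad a=\alpha^{1/n},\qquad z=\Phi^{-1}(1-\alpha),\qquad v=n\sigma^2 .
\]
The letter $C$ denotes an absolute constant that may change from line to line. The constants in $O(\cdot)$ are also absolute.

\subsection{The Gaffke endpoints}

Let $\mathbf D=(D_0,\dots,D_n)\sim\operatorname{Dir}(1,\dots,1)$. For $\bx\in[0,1]^n$, define
\[
K(\bx;m)=\Pp_{\mathbf D}\Big\{\sum_{i=1}^nx_iD_i\le m\Big\},\qquad
L_\alpha(\bx)=\inf\{m:K(\bx;m)\ge\alpha\},
\]
and $U_\alpha(\bx)=1-L_\alpha(\one-\bx)$. Thus $L_\alpha>m$ if and only if $K(\bx;m)<\alpha$.

\begin{theorem}[\citealp{VT}; see {\citealp[Theorem 4.1]{Ming}}]\label{thm:VT}
If $Q$ is a law on $[0,1]$ with mean $m$, then $\Pp_Q(L_\alpha>m)\le\alpha$ for all $n\ge1$ and $\alpha\in(0,1)$.
\end{theorem}

The equal-tail Gaffke interval with coverage $1-\alpha$ has endpoints $L_{\alpha/2}$ and $U_{\alpha/2}$. Since $U_{1/2}$ is the median of $D_0+\sum_ix_iD_i$, we have $L_{1/2}\le U_{1/2}$. Also, $\mathbf D$ is uniform on a convex set, so $K(\bx;\cdot)$ is log-concave \citep{Prekopa}. Inverting it shows that
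\begin{equation}\label{eq:convex}
h\mapsto L_{e^{-h}}(\bx)\quad\text{is convex and nonincreasing on }(0,\infty).
\end{equation}

\subsection{Regret}

A \emph{level-$\alpha$ confidence set} is a jointly measurable, possibly randomized set $\calC\subseteq[0,1]$ such that $\Pp_Q(m\notin\calC)\le\alpha$ whenever $Q$ is a law on $[0,1]$ with mean $m$. A possibly randomized statistic $\widehat L\in[0,1]$ is a \emph{valid bound} if $[\widehat L,1]$ is such a set. Upper bounds are handled by reflection.

\begin{definition}
Fix $n$ and $\alpha$. The \emph{regret} of a valid bound $\widehat L$, and its \emph{power deficit} at $P$, are
\begin{align*}
\Reg(\widehat L)&=\sup_P\,\sup_{\widetilde L}\big\{\E(\mu-\widehat L)_+-\E(\mu-\widetilde L)_+\big\},\\
\Def(\widehat L,P)&=\sup_{\calC}\int_0^\mu\big\{\Pp(m\notin\calC)-\Pp(\widehat L>m)\big\}_+\,\dd m,
\end{align*}
where $\widetilde L$ ranges over valid bounds and $\calC$ over level-$\alpha$ confidence sets.
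\end{definition}

As in \citet{Pratt}, we may write $\E(\mu-\widehat L)_+=\int_0^\mu\Pp(\widehat L\le m)\,\dd m$. Hence
\[
0\le\Reg(\widehat L)\le\sup_P\Def(\widehat L,P).
\]
We prove upper bounds for the deficit and lower bounds for the regret.

\subsection{Comparison with betting bounds}

For $c\ge0$ and $m+c>0$, put
\[
S_c(m)=\sum_{i=1}^n\log\frac{x_i+c}{m+c},\qquad
G_c=\prod_{i=1}^n(x_i+c)^{1/n},\qquad B_c(t)=G_ce^{-t/n}-c.
\]
Here $S_c(m)$ is the log-wealth of a fixed bet against the mean $m$, and $B_c(t)\ge m$ if and only if $S_c(m)\ge t$. We often use
\begin{equation}\label{eq:lin}
B_c(t)=(m+c)e^{(S_c(m)-t)/n}-c\ \ge\ m+\frac{m+c}{n}\{S_c(m)-t\}.
\end{equation}
Each summand of $S_c(m)$ ranges over an interval of length $b_c=\log(1+1/c)$, with $b_0=\infty$.

\begin{theorem}\label{thm:gauss}
Let $y_0,\dots,y_n$ be real numbers with $y_0=\max_iy_i$, and let $r,\lambda>0$. Suppose that $1+\lambda y_i>0$ for all $i$ and $\sum_{i=1}^n\log(1+\lambda y_i)\ge r^2/2$. Then
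\[
\Pp_{\mathbf D}\Big\{\sum_{i=0}^ny_iD_i\le0\Big\}\le\bar\Phi(r).
\]
\end{theorem}

\noindent We prove this in Appendix~\ref{app:gauss}. Note that the hypothesis omits the largest value $y_0$ from the sum of logarithms.

\begin{proposition}\label{prop:K}
Let $0<m<1$ and $c\ge0$.
\begin{enumerate}
\item[(i)] $K(\bx;m)\le e^{-S_c(m)}$.
\item[(ii)] If $S_c(m)>b_c$, then $K(\bx;m)\le\bar\Phi\big(\sqrt{2\{S_c(m)-b_c\}}\big)$.
\item[(iii)] If $c>0$, then $K(\bx;m)\le e^{-S_c(m)}/\|\bu\|_2$, where $u_i=\dfrac{c(x_i-m)}{(x_i+c)(m+c)}$ for $1\le i\le n$.
\end{enumerate}
Consequently, for every $c\ge0$,
\begin{equation}\label{eq:LB}
L_\alpha\ge B_c\big(\min\{h,\ z^2/2+b_c\}\big).
\end{equation}
\end{proposition}

\begin{proof}
Part (i) is due to \citet{Gaffke}; see also \citet[Section 2.3]{Ming}. For (ii), apply Theorem~\ref{thm:gauss} to the numbers $-m,x_1-m,\dots,x_n-m$, with $\lambda=1/(m+c)$. After the largest is omitted, the sum of logarithms is $S_c(m)+\log\{c/(\max_ix_i+c)\}\ge S_c(m)-b_c$.

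For (iii), put $x_0=0$ and $f_i=(x_i+c)/(m+c)$, and let $E_0,\dots,E_n$ be iid unit exponentials. Then $K(\bx;m)=\Pr\{\sum_{i=0}^n(f_i-1)E_i\le0\}$. Rescaling $E_i$ by $f_i$ gives
\[
K(\bx;m)=\frac{e^{-S_c(m)}}{f_0}\,\E[e^Y;Y\le0],\qquad Y=\sum_{i=0}^n(1-1/f_i)E_i .
\]
The expectation is at most the supremum of the density of $Y$. A log-concave density is bounded by the reciprocal of its standard deviation \citep{BC}, and $f_0^2\Var(Y)\ge\|\bu\|_2^2$. This proves (iii).

By (i) and (ii), every $m\in(0,1)$ below the right side of \eqref{eq:LB} has $K(\bx;m)<\alpha$.
\end{proof}

\section{Finite-sample efficiency of the Gaffke interval}\label{sec:upper}

\subsection{An oracle inequality}

Define
\begin{equation}\label{eq:w}
w=\min\big\{\sqrt{1+h},\ \sqrt{1+v}\,\log(e+h)\big\}\ \ge1 .
\end{equation}

\begin{theorem}\label{thm:upper}
For every $n\ge1$, every $\alpha\in(0,1/2)$ and every law $P$ on $[0,1]$,
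\[
n\Def(L_\alpha,P)\le
\begin{cases}
70,& v\ge32h,\\
\alpha^{1/n}\log w+C,& v<32h .
\end{cases}
\]
In particular,
\begin{equation}\label{eq:main}
\Reg(L_\alpha)\le\sup_P\Def(L_\alpha,P)\le\frac{\frac12\alpha^{1/n}\log(1+h)+C}{n}.
\end{equation}
\end{theorem}

\noindent We prove this in Appendix~\ref{app:upper}.

The deficit also controls probabilities. For every valid bound $\widetilde L$ and $0<\delta\le m\le\mu$, restricting the integral to $[m-\delta,m]$ gives
\[
\Pp(\widetilde L>m)\le\Pp(L_\alpha>m-\delta)+\Def(L_\alpha,P)/\delta .
\]
Table~\ref{tab:rates} compares the precision of Theorem~\ref{thm:upper} with that of Theorems 5.1, 5.3 and 5.4 of \citet{Ming}. In the first row, their comparison is with the Wald interval, while ours is with all valid bounds.

\begin{table}[ht]
\centering
\caption{Precision to which the Gaffke endpoint is shown to be efficient.}\label{tab:rates}
\medskip
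\begin{tabular}{lll}
\toprule
Regime & \citet{Ming} & Theorem~\ref{thm:upper}\\
\midrule
Fixed $\alpha$ & $o(n^{-1/2})$, fixed $P$, $\sigma>0$ & $O(1/n)$, uniformly in $P$\\
$h\to\infty$, $h/n\to0$ & $o(\sqrt{h/n})$, fixed $P$, $\sigma>0$ & $70/n$ once $n\sigma^2\ge32h$\\
$h/n\to c\in(0,\infty)$ & $o(1)$, fixed $P$ & $O(\log n/n)$, uniformly in $P$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
At a fixed level, the regret of $L_\alpha$ has exact order $1/n$. Let $V$ be an independent uniform variable. The bound equal to $\min\{1,(\alpha/V)^{1/n}\}$ at $\bx=\one$ and to zero elsewhere is valid, because a law with mean $m$ gives $\one$ probability at most $m^n$. It exceeds $L_\alpha(\one)=a$ by at least $a\log 2/n$ when $V\le1/2$, and it is never smaller than $a$ at $\one$. Taking $P=\delta_1$ gives $\Reg(L_\alpha)\ge a/(3n)$.
\end{remark}

\subsection{Two-sided intervals}

The next result allows any competitor with the same total coverage. The competitor need not be an interval, and it may divide its error between the two tails in any way.

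\begin{corollary}\label{cor:width}
For every $n\ge1$, every $\alpha\le1/20$, every law $P$ on $[0,1]$ and every level-$\alpha$ confidence set $\calC$,
\[
\E(U_{\alpha/2}-L_{\alpha/2})\le\Big(1+C\,\frac{\log h}{h}\Big)\,\E\Leb(\calC).
\]
\end{corollary}

\noindent We prove this in Appendix~\ref{app:width}. So the expected width is first-order optimal whenever $\alpha\to0$, however $n$ and $P$ vary with $\alpha$.

\section{Sharpness and the minimax regret}\label{sec:minimax}

\begin{theorem}\label{thm:minimax}
Uniformly over $n\ge1$ and $\alpha\le1/20$,
\begin{align}
n\Reg(L_\alpha)&=\tfrac12\alpha^{1/n}\log h+O(\log\log h),\label{eq:half}\\
n\inf_{\widehat L}\Reg(\widehat L)&=\tfrac14\alpha^{1/n}\log h+O(\log\log h),\label{eq:quarter}
\end{align}
where the infimum is over all valid bounds, including randomized ones.
\end{theorem}

The upper bound in \eqref{eq:half} is \eqref{eq:main}. The two lower bounds are Proposition~\ref{prop:lower}, and the upper bound in \eqref{eq:quarter} is Proposition~\ref{prop:star}.

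\begin{corollary}
As $n\to\infty$,
\[
\sup_{\alpha<1/2}\Reg(L_\alpha)\sim\frac{\log n}{2n},\qquad
\sup_{\alpha<1/2}\,\inf_{\widehat L}\Reg(\widehat L)\sim\frac{\log n}{4n}.
\]
\end{corollary}

\begin{proof}
For the lower bounds take $h=n/\log n$. For the upper bounds use $e^{-h/n}\log(1+h)\le\log n+1$. When $h\ge n^2$ or $\alpha>1/20$, \eqref{eq:main} already gives $O(1/n)$.
\end{proof}

\subsection{Lower bounds}

Markov's inequality for $e^{S_c(m)}$ is wasteful when $S_c(m)$ is spread over a long interval. The following bound recovers the loss. For $n\ge2$, let
\[
\hat v=\frac{2\lfloor n/2\rfloor}{n-1}\sum_{i=1}^n(x_i-\bar x)^2 .
\]

\begin{lemma}\label{lem:boost}
There is an absolute constant $A$ with the following property. Let $n\ge2$, $c\in[0,1]$, $y\ge1$ and $\alpha'\in(0,1)$. Let $\widehat B_{c,y,\alpha'}$ be $B_c\big(\log\{A/(\alpha'\sqrt y)\}\big)$, clipped to $[0,1]$, when $\hat v\ge y$, and let it be zero otherwise. Then $\widehat B_{c,y,\alpha'}$ is a valid bound at level $\alpha'$.
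\end{lemma}

\noindent We prove this in Appendix~\ref{app:boost}.

\begin{proposition}\label{prop:lower}
For $n\ge1$ and $\alpha\le1/20$, we have $n\Reg(L_\alpha)\ge\frac12a\log h-C\log\log h$. Moreover, every valid bound satisfies $n\Reg(\widehat L)\ge\frac14a\log h-C\log\log h$.
\end{proposition}

\noindent We prove this in Appendix~\ref{app:lower}, using laws on $\{0,1/2,1\}$ and nonrandomized competitors. Up to logarithmic factors, the idea is as follows. When the sample has about $h$ halves and no zeros, $L_\alpha$ is close to $B_0(h)$, and Lemma~\ref{lem:boost} gains a factor $\sqrt h$ in the level. Adding up to $\sqrt h$ zeros produces about $h^{1/4}$ distinguishable laws with a common least favorable null. A competitor that knows the law spends its whole error budget on that law. A single procedure has to share the budget among all of them.

\subsection{A bound with minimax regret}

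Let $h_0$ be a sufficiently large absolute constant. If $n=1$ or $h<h_0$, set $L^\star_\alpha=L_\alpha$. Otherwise let $\calG$ be the set of pairs
\[
(c,y)=\big(h^{-1}(1+h^{-1/4})^j,\ 2^k\big),\qquad j,k\in\{0,1,\dots\},\quad c\le1,\quad y\le70h,
\]
so that $|\calG|\le Ch^{1/4}\log^2h$. With $\epsilon=\min\{1/2,\,500h/\hat v\}$, set
\[
L^\star_\alpha=\max\Big\{L_{\alpha(1-\epsilon)},\ \ \one\{\hat v\le70h\}\max_{(c,y)\in\calG}\widehat B_{c,y,\alpha/(4|\calG|)}\Big\}.
\]

\begin{proposition}\label{prop:star}
For $n\ge1$ and $\alpha\le1/20$, the statistic $L_\alpha^\star$ is a valid bound, $L^\star_\alpha\ge L_\alpha-C/n$ for every sample, and
\[
n\sup_P\Def(L^\star_\alpha,P)\le\tfrac14a\log h+C\log\log h .
\]
\end{proposition}

\noindent We prove this in Appendix~\ref{app:star}. The construction rests on a dichotomy for the vector $\bu$ of Proposition~\ref{prop:K}. If $\|\bu\|_2\ge h^{1/4}$, Gaffke's bound already gains a factor $h^{1/4}$ over the bet. If not, the wealth varies slowly in $c$, and a union bound over about $h^{1/4}$ bets is enough.

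\section{Discussion}\label{sec:discussion}

The Gaffke endpoints are optimal to within $O(1/n)$ at each fixed level, and also at every level for which $n\sigma^2\ge32\log(1/\alpha)$. In the remaining range they can lose a logarithmic factor, and half of this worst-case loss is unavoidable. This quantifies the inadmissibility found by \citet{Ming}: no valid refinement can reduce the expected shortfall by more than \eqref{eq:main}.

We have not identified the $O(\log\log h)$ terms in Theorem~\ref{thm:minimax}, and we have not tried to make the absolute constants small. The bound $L^\star_\alpha$ serves to determine the minimax constant, and we claim no practical gain for it at conventional levels. We prove its validity only for iid data, whereas Gaffke's bound is also valid for independent data with a common mean. The minimax constant within that smaller class of procedures remains open.

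\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

We may replace the $D_i$ by iid unit exponentials $E_i$, and we may discard the $y_i$ that are zero. Some $y_i$ with $i\ge1$ is positive. If none is negative, the probability is zero, so assume that one is. Put
\[
\psi(\zeta)=\sum_{i=1}^n\log(1+\zeta y_i).
\]
On the bounded real interval $I\ni0$ where all $1+\zeta y_i$ are positive, $\psi$ is strictly concave and has a maximizer $\zeta_0>0$. By increasing $r$, we may assume that $\psi(\zeta_0)=r^2/2$.

\emph{The path of steepest descent.}
Extend $\psi$ to the upper half-plane $\mathbb H$ with principal logarithms. There $\psi'(\zeta)=\sum_{i\ge1}(\zeta+1/y_i)^{-1}$ has negative imaginary part. So along each horizontal line, $\operatorname{Im}\psi$ strictly decreases from a positive limit to a negative one. Hence $\Gamma=\{\zeta\in\mathbb H:\operatorname{Im}\psi=0\}$ is a smooth curve that meets each horizontal line once. It starts at $\zeta_0$, because $\operatorname{Im}\psi$ has the sign of $\psi'(x)$ just above any $x\in I\setminus\{\zeta_0\}$. Along $\Gamma$ the function $\psi$ is real, has nonzero derivative and tends to $\infty$. It therefore increases from $r^2/2$, and we parametrize $\Gamma$ by $\psi=(r^2+s^2)/2$, $s>0$.

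\emph{A comparison of arguments.}
We have shown that $2\psi-r^2$ avoids $(-\infty,0]$ on $\mathbb H$. Thus $\omega=r+\mathrm i\sqrt{2\psi-r^2}$, with the principal root, maps $\mathbb H$ holomorphically into itself. On $\Gamma$ it equals $r+\mathrm is$. If $x\in(-1/y_0,0)\subseteq I$, then $\psi(x)<0<\psi'(x)$, so
\[
\omega(\zeta)\to r-\sqrt{r^2-2\psi(x)}<0\qquad\text{as }\zeta\to x .
\]
Hence $\arg\omega$ is harmonic, takes values in $(0,\pi)$ and has boundary value $\pi$ on $(-1/y_0,0)$. The bounded harmonic function $\vartheta(\zeta)=\arg\{\zeta/(1+\zeta y_0)\}$ has boundary value $\pi$ on this interval and $0$ off its closure. The maximum principle for bounded harmonic functions, which allows finitely many exceptional boundary points, gives $\vartheta\le\arg\omega$. In particular, $\vartheta\le\arctan(s/r)$ on $\Gamma$.

\emph{Inversion.}
By Laplace inversion and conjugate symmetry,
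\[
\Pr\Big\{\sum_{i=0}^ny_iE_i\le0\Big\}
=\frac1\pi\operatorname{Im}\int_{\zeta_0}^{\zeta_0+\mathrm i\infty}\frac{e^{-\psi(\zeta)}\,\dd\zeta}{\zeta(1+\zeta y_0)} .
\]
The integrand is rational, has only real poles and decays at least as fast as $|\zeta|^{-2}$. We may therefore move the path to $\Gamma$, where the right side becomes $\pi^{-1}\int_\Gamma e^{-\psi}\,\dd\vartheta$. Since $\vartheta(\zeta_0)=0$, integration by parts bounds this by
\[
\frac1\pi\int_0^\infty\arctan(s/r)\,s\,e^{-(r^2+s^2)/2}\,\dd s
=\frac1\pi\int_0^{\pi/2}e^{-r^2/(2\cos^2\phi)}\,\dd\phi=\bar\Phi(r).
\]
The last equality computes a bivariate normal half-plane probability in polar coordinates. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Assume $\mu>0$. Fix a level-$\alpha$ confidence set $\calC$ and write $\beta(m)=\Pp(m\notin\calC)$. We use three elementary facts. First, the law $(m/\mu)P+(1-m/\mu)\delta_0$ has mean $m$, so
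\begin{equation}\label{eq:mix}
\beta(m)\le\alpha(\mu/m)^n,\qquad 0<m\le\mu .
\end{equation}
Second, $e^{-y}-1+y\ge y^2/(2+y_+)$ for real $y$. Hence, for $b\ge0$,
\begin{equation}\label{eq:mom}
\E e^{-Z}\le1\ \text{ and }\ Z\le b\quad\Longrightarrow\quad\E Z^2\le(2+b)\,\E Z .
\end{equation}
Third, for $c>0$ let $H(c)=1/\E(X+c)^{-1}-c$. The identity
\[
\E\frac1{X+c}=\frac1{\mu+c}+\E\frac{(X-\mu)^2}{(\mu+c)^2(X+c)}
\]
gives
\begin{equation}\label{eq:H}
\mu-\sigma^2/c\le H(c)\le\mu .
\end{equation}

\subsubsection*{Large variance}

We compare Gaffke's test with the Neyman--Pearson test against a tilted null, chosen as in the theory of error exponents \citep{H65}. The next lemma bounds the size of that test from below. It follows the tilting argument of \citet{Strassen}, in a form that needs no lower bound on the variance.

\begin{lemma}\label{lem:NP}
Let $Z_1,\dots,Z_n$ be iid, with values in an interval of length $b>0$ and $\E e^{-Z_1}=1$. Put $S=\sum_iZ_i$ and $t=\E S$. Then
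\[
\E[e^{-S};S\ge t-16b]\ge\bar\Phi\big(\sqrt{2(t+16b)}\big).
\]
\end{lemma}

\begin{proof}
Let $s^2=\Var(S)$. Let $\rho(y)=e^{y^2/2}\bar\Phi(y)=\int_0^\infty e^{-yu}\varphi(u)\,\dd u$, where $\varphi=\Phi'$. On $[0,\infty)$, $\rho$ decreases from $1/2$ and $y\rho(y)$ increases. We claim that
\begin{equation}\label{eq:claim}
\E[e^{-(S-t)};S\ge t-15b]\ge e^{-15b}\rho(s).
\end{equation}
If $s<10b$, Chebyshev's inequality gives $\Pp(|S-t|\le15b)\ge1/2$, which proves \eqref{eq:claim}. Suppose $s\ge10b$. The Berry--Esseen theorem, whose constant is below one \citep{Shevtsova}, shows that the distribution function of $(S-t)/s$ is within $b/s$ of $\Phi$. Since $10\varphi(1)>2$, for $y\ge0$ we get
\[
\Pp(-10b\le S-t\le y)\ge\Phi(y/s)-\Phi(-10b/s)-2b/s\ge\Phi(y/s)-\tfrac12 .
\]
Integrating against $e^{-y}\,\dd y$ gives $\E[e^{-(S-t)_+};S\ge t-10b]\ge\rho(s)$, and \eqref{eq:claim} follows.

The interval contains $0$, so \eqref{eq:mom} gives $s^2\le(2+b)t$. Hence
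\[
\rho(s)\ge(1+b/2)^{-1/2}\rho(\sqrt{2t})\ge e^{-b}\rho\big(\sqrt{2(t+16b)}\big).
\]
Insert this in \eqref{eq:claim} and multiply by $e^{-t}$.
\end{proof}

Suppose that $v\ge32h$, and let $m_1=H(1)$. Then $\operatorname{ess\,inf}X<m_1<\mu$.

Fix $m\in(m_1,\mu)$. For $c\ge1$ there is a unique $\theta(c)>0$ for which the law $\dd Q_c\propto(x+c)^{-\theta(c)}\dd P$ has mean $m$. This mean is jointly continuous in $(c,\theta)$ and strictly decreasing in $\theta$, so $\theta(c)$ is continuous. Also $\theta(1)<1$, since $c=\theta=1$ gives the mean $m_1$. Define
\[
\dd R_c=\frac{x+c}{m+c}\,\dd Q_c,\qquad t(c)=\E_{R_c}S_c(m).
\]
The summands $Z_i$ of $S_c(m)$ satisfy $\E_{R_c}e^{-Z_i}=1$ and $|Z_i|\le b_c\le\log2$. Thus $t(c)\to0$ as $c\to\infty$. At $c=1$ we have $\dd R_1/\dd P\ge1/2$, so \eqref{eq:mom} gives
\[
t(1)\ge\frac n4\Var_{R_1}\log(X+1)\ge\frac n{16}\Var_{R_1}X\ge\frac v{32}\ge h>\frac{z^2}2 .
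\]
Hence some $c>1$ satisfies $t(c)+16b_c=z^2/2$.

By Lemma~\ref{lem:NP}, applied under $R_c$, the event $\{S_c(m)\ge z^2/2-32b_c\}$ has probability at least $\alpha$ under $Q_c^n$. The ratio $\dd P^n/\dd Q_c^n$ is an increasing function of $S_c(m)$. By the Neyman--Pearson lemma, $\beta(m)$ is at most the probability of this event under $P^n$. On this event, \eqref{eq:LB} and \eqref{eq:lin} give $L_\alpha\ge m-33(m+c)b_c/n\ge m-66/n$. Therefore
\[
\int_{m_1}^\mu\{\beta(m)-\Pp(L_\alpha>m)\}_+\,\dd m\le\int\Pp(m-66/n\le L_\alpha\le m)\,\dd m\le\frac{66}n .
\]

The range $m\le m_1$ contributes at most $\E(m_1-L_\alpha)_+$. Let $S=S_1(m_1)$, whose summands satisfy $\E e^{-Z_i}=1$. By \eqref{eq:mom}, $\E S\ge\Var(S)/4\ge v/16\ge2h$. Using \eqref{eq:LB}, \eqref{eq:lin} and the inequality $(y-d)_+\le y^2/(4d)$, we obtain
\[
\E(m_1-L_\alpha)_+\le\frac2n\,\E\big(\tfrac12\E S-S\big)_+\le\frac2n\cdot\frac{\Var(S)}{2\E S}\le\frac4n .
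\]
This proves $\Def(L_\alpha,P)\le70/n$.

\subsubsection*{Small variance}

We state the main step so that it also applies to $L^\star_\alpha$. Recall $w$ from \eqref{eq:w}.

\begin{lemma}\label{lem:small}
Suppose $v<32h$. Let $\widehat L$ be a valid bound and $\Delta\ge0$ a function of the sample such that
\begin{equation}\label{eq:hyp}
\widehat L+\Delta/n\ge\min\{a,\ B_c(h-\log w)\}\qquad\text{for all }c\in[0,12].
\end{equation}
Then $n\Def(\widehat L,P)\le(1+C/w)\,\E\Delta+C$.
\end{lemma}

\begin{proof}
Put $W=\widehat L+\Delta/n$, $\bar m=\mu-\sigma^2/12$ and $m^+=\min\{a,\bar m\}$.

\emph{Step 1: least favorable laws.}
This step recalls the duality of \citet{HT}. Fix $m\in(0,\mu)$. If $H(c)=m$ for some $c>0$, let $c_m$ be such a $c$. Otherwise $H>m$ everywhere, by continuity and \eqref{eq:H}, and we let $c_m=0$. In this case $\E(m/X)\le1$. Put
\[
Z=\log\frac{X+c_m}{m+c_m},\qquad Q_m=e^{-Z}P+(1-\E e^{-Z})\delta_0,\qquad g(m)=n\E Z .
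\]
In both cases $Q_m$ is a probability law with mean $m$, and $g(m)=n\KL(P\|Q_m)$. By Jensen's inequality, $\E S_c(m)\le n\KL(P\|Q)$ for all $c\ge0$ and all $Q$ with mean $m$. Hence
\[
g(m)=\max_{c\ge0}\E S_c(m)=n\min_{Q}\KL(P\|Q)\le n\log(\mu/m),
\]
where $Q$ ranges over the laws with mean $m$. In particular, $g$ is convex and thus continuous. Taking $c=m$ shows that $g(m)\to\infty$ as $m\downarrow0$. By \eqref{eq:H}, $c_m\le12$ for $m<\bar m$. Changing measure to $Q_m$ gives, for every real $\kappa$,
\begin{equation}\label{eq:change}
\beta(m)\le\Pp\{S_{c_m}(m)>h-\kappa\}+e^{-\kappa}.
\end{equation}

\emph{Step 2: candidates above $m^+$.}
Suppose $\sigma>0$ and $m\in[\bar m,\mu)$. With $\eta=(\mu-m)/\sigma^2\le1/12$, the law $\dd Q=\{1-\eta(x-\mu)\}\dd P$ has mean $m$, and
\[
\{\E(\dd P/\dd Q)\}^n\le(1+2\eta^2\sigma^2)^n\le e^{v/72}\le e^{h/2}.
\]
So $g(m)\le h/2$ by Jensen's inequality, and $\beta(m)\le e^{-h/4}$ by the Cauchy--Schwarz inequality. Since $\mu-\bar m\le3h/n$, this range contributes at most $C/n$ to $\int\beta$. By \eqref{eq:mix}, the range $a<m<\mu$ contributes at most $\int_a^1\alpha m^{-n}\dd m\le2/n$. Thus
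\begin{equation}\label{eq:top}
\int_{m^+}^\mu\beta(m)\,\dd m\le C/n .
\end{equation}
It also follows that $g(m_0)=h$ for some $m_0\in(0,\bar m)$. This is true when $\sigma=0$ as well, since then $g(m)=n\log(\mu/m)$. From $h\le n\log(1/m_0)$ we get $m_0\le a$, so $m_0\le m^+$. For $m\in[m_0,\bar m)$,
\begin{equation}\label{eq:slope}
h-g(m)\ge\E S_{c_m}(m_0)-\E S_{c_m}(m)\ge\frac{n(m-m_0)}{m+c_m}.
\end{equation}

\emph{Step 3: a variance bound.}
Let $m\in[m_0,\bar m)$ and $c=c_m$, so that $g(m)\le h$. We claim that
\begin{equation}\label{eq:var}
(m+c)^2\Var S_c(m)\le Cw^2 .
\end{equation}
By \eqref{eq:mom}, the left side is at most $(m+c)^2\{2+\log\frac{1+c}{m+c}\}\,g(m)\le Ch$. For the other term in \eqref{eq:w}, we use
\[
(m+c)\Big|Z-\log\frac{\mu+c}{m+c}\Big|\le|X-\mu|\,(1+Z_-).
\]
For $X\ge m$ this follows from the mean value theorem. For $X<m$ it follows from $m-X=(m+c)(1-e^{-Z_-})$ and $y/(1-e^{-y})\le1+y$. Let $y_0=2\log(e+h)$. For $y\ge y_0$ we have $(1+y)^2\le C(e^y-1-y)/(e+h)$. Since $n\E(e^{-Z}-1+Z)\le g(m)\le h$, the left side of \eqref{eq:var} is at most
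\[
(1+y_0)^2v+n\E[(1+Z_-)^2;Z_->y_0]\le(1+y_0)^2v+C .
\]
This proves \eqref{eq:var}.

\emph{Step 4: concentration of $W$.}
By \eqref{eq:hyp} with $c=c_{m_0}$, together with \eqref{eq:lin} and \eqref{eq:var},
\[
\E(m_0-W)_+\le\frac{m_0+c}{n}\,\E\{h-S_c(m_0)\}_+\le\frac{Cw}n .
\]
For $m\in(m_0,m^+)$, apply \eqref{eq:change} to the confidence set $[\widehat L,1]$, with $\kappa=d/2$ and $d=h-g(m)$. Chebyshev's inequality, \eqref{eq:slope} and \eqref{eq:var} give
\[
\Pp(\widehat L>m)\le\frac{4\Var S_{c_m}(m)+4}{d^2}\le\frac{Cw^2}{n^2(m-m_0)^2}.
\]
Integrating the minimum of this bound and one over $m$, we conclude that
\begin{equation}\label{eq:conc}
n\,\E|\min\{W,m^+\}-m_0|\le Cw+\E\Delta .
\end{equation}

\emph{Step 5: integration.}
Let $\kappa(m)=2\log(1+n|m-m_0|/w)$ and $0<m<m^+$. If $S_{c_m}(m)>h-\log w-\kappa(m)$, then $W>m-13\kappa(m)/n$ by \eqref{eq:hyp} and \eqref{eq:lin}. So \eqref{eq:change} gives
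\[
\{\beta(m)-\Pp(\widehat L>m)\}_+\le\Pp(\widehat L\le m<W)+\Pp\Big\{W\le m<W+\frac{13\kappa(m)}n\Big\}+\frac{e^{-\kappa(m)}}w .
\]
The first term integrates to at most $\E\Delta/n$, and the third to at most $2/n$. In the second event, $y=n(m-W)\ge0$ satisfies
\[
y<26\log(1+y)+26n|W-m_0|/w ,
\]
and $W<m^+$. Hence $y\le C+52n|\min\{W,m^+\}-m_0|/w$. By Fubini's theorem and \eqref{eq:conc}, the second term integrates to at most $(C+52\,\E\Delta/w)/n$. Adding \eqref{eq:top} proves the lemma.
\end{proof}

It remains to verify \eqref{eq:hyp} for $L_\alpha$. The bounds $\alpha=\bar\Phi(z)\le Ce^{-z^2/2}/(1+z)$ and $1+h\le C(1+z)^2$ give
\[
h-z^2/2\ge\tfrac12\log(1+h)-C\ge\log w-C .
\]
Let $c\in[0,12]$ and $m=\min\{a,B_c(h-\log w)\}$. We may assume $m>0$, and then $S_c(m)\ge h-\log w$. By \eqref{eq:LB} and \eqref{eq:lin},
\begin{equation}\label{eq:shift}
L_\alpha\ge m-\frac{m+c}n\min\{\log w,\ b_c+C\}.
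\end{equation}
Since $m\le a$ and $cb_c\le1$ for $c>0$, condition \eqref{eq:hyp} holds with $\Delta=a\log w+C$. As $\log w\le w$, Lemma~\ref{lem:small} gives $n\Def(L_\alpha,P)\le a\log w+C$. \qed

\subsection{Proof of Corollary~\ref{cor:width}}\label{app:width}

Let $\beta(m)=\Pp(m\notin\calC)$ and $\Lambda=\E\Leb(\calC)=\int_0^1\{1-\beta(m)\}\,\dd m$. Let $\delta$ be the right side of \eqref{eq:main}. Theorem~\ref{thm:upper} and its reflection give
\[
\E(U_\alpha-L_\alpha)\le\E(\mu-L_\alpha)_++\E(U_\alpha-\mu)_+\le\Lambda+2\delta .
\]
By \eqref{eq:convex}, $U_{e^{-h}}-L_{e^{-h}}$ is concave in $h$, and it is nonnegative at $h=\log2$. Therefore
\begin{equation}\label{eq:two}
\E(U_{\alpha/2}-L_{\alpha/2})\le\frac h{h-\log2}\,(\Lambda+2\delta).
\end{equation}
By \eqref{eq:mix}, $\beta\le\sqrt\alpha$ on $[\mu\sqrt a,\mu]$. With the reflected statement, this yields $\Lambda\ge(1-\sqrt a)(1-\sqrt\alpha)$.

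If $h\ge2n\log h$, then $\Lambda\ge(1-1/h)^2$, and the claim holds because the Gaffke interval has width at most one. Otherwise $1/n\le2\log h/h$. We always have $a/n\le1/h$ and $\Lambda\ge\min\{1,h/n\}/C$. Hence
\[
\frac\delta\Lambda\le C\,\frac{1+a\log h}{\min\{n,h\}}\le C\,\frac{\log h}h ,
\]
and \eqref{eq:two} proves the claim. \qed

\subsection{Proof of Lemma~\ref{lem:boost}}\label{app:boost}

The statistic $\hat v$ is the average, over all orderings of the sample, of $\sum_{i\le n/2}(x_{2i}-x_{2i-1})^2$. By Jensen's inequality, as in \citet[Section 5]{H63}, $\E e^{\lambda\hat v}\le\exp\{(e^\lambda-1)\E\hat v\}$ for real $\lambda$. Also $2v/3\le\E\hat v\le v$. Taking $\lambda=\pm1$ gives, under any law with $n$ times its variance equal to $v$,
\begin{equation}\label{eq:vhat}
\Pp(\hat v\ge y)\le e^{2v-y},\qquad\Pp(\hat v\le y)\le e^{y-v/3}.
\end{equation}
We also use the concentration function inequality of \citet{Esseen}: for iid real variables $Z_i$,
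\[
\sup_s\Pr\Big\{s\le\sum_{i=1}^nZ_i\le s+1\Big\}\le C\big[n\,\E\min\{1,(Z_1-Z_2)^2\}\big]^{-1/2}.
\]

Let $Q$ have mean $m$. If $m=0$, then $\hat v=0$ almost surely and there is nothing to prove. Otherwise let $\dd R=\frac{x+c}{m+c}\dd Q$, $S=S_c(m)$ and $t=\log\{A/(\alpha'\sqrt y)\}$. Then
\[
\Pp_Q(\widehat B_{c,y,\alpha'}>m)\le\E_R[e^{-S};S>t,\ \hat v\ge y]
\le\sum_{k\ge0}e^{-t-k}\,\Pp_R(t+k<S\le t+k+1,\ \hat v\ge y).
\]
If $n\Var_RX\le y/4$, each probability in the sum is at most $e^{-y/2}\le y^{-1/2}$, by \eqref{eq:vhat}. Otherwise each is at most $Cy^{-1/2}$ by Esseen's inequality, because
\[
\min\{1,|\log(x+c)-\log(x'+c)|\}\ge|x-x'|/2 .
\]
So the sum is at most $C\alpha'/A$, and we take $A=C$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Write $\ell=\log h$. The regret is nonnegative, so we may assume that $h$ exceeds a large absolute constant and that $a\ge1/\ell$. Then $h/n\le\log\ell$, and $h/(2n\log\ell)\le1-a\le h/n$.

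\emph{The laws.}
Put
\[
\nu=h/\ell^3,\qquad T=\sqrt\nu\,\ell,\qquad M=\lfloor\nu^{1/4}/\ell^2\rfloor,\qquad m_*=a\,2^{-\nu/n}.
\]
Let $P_0$ give mass $\nu/n$ to $1/2$ and the remaining mass to $1$. Let
\[
Q=(m_*/x)P_0+q\,\delta_0,\qquad q=1-m_*(1+\nu/n).
\]
Since $q=1-a+O(\nu/n)$, we have $h/(n\ell)\le q\le2h/n$ and $1-m_*\le2q$. Thus $Q$ is a probability law with mean $m_*$. For $i=0,\dots,M$, put
\[
k_i=(3i\ell)^2,\qquad\eta_i=\frac{k_i}{nq},\qquad c_i=\frac{m_*\eta_i}{1-\eta_i},\qquad P_i=(1-\eta_i)P_0+\eta_iQ .
\]
Then $k_i\le9\sqrt\nu/\ell^2$ and $\eta_i\le9\sqrt\nu/(h\ell)$, while $\eta_i\ge1/h$ for $i\ge1$. Moreover,
\begin{equation}\label{eq:dens}
\frac{\dd P_i}{\dd Q}(x)=\frac{(1-\eta_i)x}{m_*}+\eta_i=\frac{x+c_i}{m_*+c_i}.
\end{equation}
So $\Sigma_i:=S_{c_i}(m_*)$ is the log-likelihood ratio of $P_i^n$ to $Q^n$. We write $\Pp_i$ and $\E_i$ for sampling from $P_i$. Its mean satisfies $\mu_i\ge1-2\nu/n$.

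Let $J$ and $N$ count the observations equal to $1/2$ and to $0$. Then $\E_iN=k_i$ and $\E_iJ=\nu+O(\eta_i\nu)$. The events
\[
\calA_i=\big\{\bx\in\{0,\tfrac12,1\}^n:\ |J-\nu|\le T,\ |N-k_i|\le3i\ell^2\big\}
\]
are disjoint, and Bernstein's inequality gives $\Pp_i(\calA_i^c)\le h^{-2}$. On $\calA_i$, we have $N\le2k_i$ and $\hat v\ge\nu/8$. Using \eqref{eq:dens}, $n\log(1/m_*)=h+\nu\log2$ and $n\eta_i(1-m_*)\le2k_i$, we find there that
\[
\Sigma_i=h+(\nu-J)\log2+O(k_i+\eta_iJ+N\ell).
\]
The error term is $O(\sqrt\nu/\ell)$, so $|\Sigma_i-h|\le T$ on $\calA_i$.

\emph{The competitors.}
The bound $\widetilde L_i=\max\{L_{\alpha/2},\widehat B_{c_i,\nu/8,\alpha/2}\}$ is valid by Theorem~\ref{thm:VT} and Lemma~\ref{lem:boost}. Since $c_iT\le C$, \eqref{eq:lin} shows that on $\calA_i$
\[
\min\{\widetilde L_i,\mu_i\}\ge m_*+\frac{m_*}n\Big(\Sigma_i-h+\frac12\log\nu\Big)-\frac Cn .
\]
Here we used that the right side is at most $a+2T/n\le\mu_i$. Off $\calA_i$, \eqref{eq:LB} gives
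\[
1-\widetilde L_i\le1-B_1(h+1)\le2(h+1+J+N)/n .
\]
By the Cauchy--Schwarz inequality, $\E_i[1-\widetilde L_i;\calA_i^c]\le C/n$. Therefore every valid bound $\widehat L$ satisfies, for each $i$,
\begin{equation}\label{eq:key}
n\Reg(\widehat L)\ge\E_i\Big[m_*\Big(\Sigma_i-h+\frac12\log\nu\Big)-n(\widehat L-m_*);\ \calA_i\Big]-C .
\end{equation}
Put $Y=n\log(\widehat L/m_*)\in[-\infty,\infty)$. Since $T^2/n\le\log\ell/\ell$,
\begin{equation}\label{eq:Y}
Y\le y\ \text{ and }\ |y|\le3T\quad\Longrightarrow\quad n(\widehat L-m_*)\le m_*y+1 .
\end{equation}
We will also use $m_*\Pp_i(\calA_i)\ge a-1/\ell$.

\emph{Gaffke's bound.}
Take $i=0$, $\bx\in\calA_0$ and $m=(2\alpha)^{1/n}G_0$. Rescaling the $j$th coordinate of the simplex by $m/x_j$, a change of variables also used by \citet{PR}, gives
\[
K(\bx;m)=\frac{m^n}{\prod_jx_j}\,\Pp_{\mathbf D}\Big\{m\sum_{j=1}^n\frac{D_j}{x_j}\le1\Big\}.
\]
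The prefactor is $2\alpha$. The sum is at most $1+\sum_{j:x_j=1/2}D_j$. By Markov's inequality, this is at most $1+2J/n$ with probability at least $1/2$. Also $m(1+2J/n)\le\exp\{(\log2-h+2J)/n\}\le1$. Hence $K(\bx;m)\ge\alpha$ and $L_\alpha\le m$. For $\widehat L=L_\alpha$ this says that $Y\le\Sigma_0-h+\log2$ on $\calA_0$. By \eqref{eq:key} and \eqref{eq:Y},
\[
n\Reg(L_\alpha)\ge\tfrac12m_*\Pp_0(\calA_0)\log\nu-C\ge\tfrac12a\ell-C\log\ell .
\]

\emph{An arbitrary valid bound.}
Let $\calA=\bigcup_{i=1}^M\calA_i$ and $|y|\le3T$. The measure $Q_y=e^{y/n}Q+(1-e^{y/n})\delta_0$ has mass $q\{1+O(T\ell/h)\}$ at zero, so it is a probability law. Its mean is $m_*e^{y/n}$. On $\calA$ we have $NT\ell/h\le18/\ell^3$, and therefore
\[
\frac{\dd Q_y^n}{\dd Q^n}=e^{y(n-N)/n}\{1+O(T\ell/h)\}^N\ge\frac{e^y}2 .
\]
Validity of $\widehat L$ under $Q_y$ now gives
\begin{equation}\label{eq:budget}
\Pp_Q(Y>y,\ \calA)\le2\alpha e^{-y},\qquad|y|\le3T .
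\end{equation}
Let $\bar Y=\max\{-T,\min\{Y,3T\}\}$. Integrating \eqref{eq:budget} against $e^y\dd y$ over $[-T,3T]$ yields
\[
\sum_{i=1}^M\E_Q[e^{\bar Y}-e^{-T};\calA_i]\le8T\alpha .
\]
Also $\Pp_Q(\calA_i)\le e^{T-h}$, because $\Sigma_i\ge h-T$ on $\calA_i$. So some $i\ge1$ satisfies $\E_Q[e^{\bar Y};\calA_i]\le9T\alpha/M$, that is,
\[
\E_i[e^{\bar Y-\Sigma_i+h};\calA_i]\le9T/M .
\]
By Jensen's inequality, $\E_i[\bar Y-\Sigma_i+h\mid\calA_i]\le\log(10T/M)$.

On $\{Y\le3T\}$ we apply \eqref{eq:Y} with $y=\bar Y$. The event $\{Y>3T\}\cap\calA_i$ has $\Pp_i$-probability at most $2e^{-2T}$ by \eqref{eq:budget}, and $n(\widehat L-m_*)\le4h$ always. So this event contributes at most $C$. From \eqref{eq:key} we conclude that
\[
n\Reg(\widehat L)\ge m_*\Pp_i(\calA_i)\log\frac{M\sqrt\nu}{10T}-C\ge\tfrac14a\ell-C\log\ell .\qquad\qed
\]

\subsection{Proof of Proposition~\ref{prop:star}}\label{app:star}

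If $n=1$, the deficit is at most one. If $h<h_0$, the result follows from Theorem~\ref{thm:upper}. Assume $n\ge2$ and $h\ge h_0$.

\emph{Validity.}
Suppose first that $v\le420h$. By \eqref{eq:vhat}, $\epsilon=1/2$ except with probability $e^{-160h}\le\alpha/4$. Theorem~\ref{thm:VT} and Lemma~\ref{lem:boost} then bound $\Pp(L_\alpha^\star>\mu)$ by $\alpha/4+\alpha/2+\alpha/4$. Now suppose that $v>420h$. By \eqref{eq:vhat}, $70h<\hat v\le3v$ except with probability $2e^{-v/6}\le\alpha/v$. On this event $\epsilon\ge1/v$, so $L^\star_\alpha\le L_{\alpha(1-1/v)}$. The error probability is again at most $\alpha$.

\emph{Comparison with $L_\alpha$.}
The geometric mean dominates the harmonic mean, so \eqref{eq:H} for the empirical law gives $G_c-c\ge\bar x-\hat v/(nc)$. Hence
\[
L_\alpha\ge B_c(h)\ge\bar x-\frac{\hat v/c+(1+c)h}n\qquad\text{for all }c>0 .
\]
Optimizing over $c$ and reflecting, we get $U_\alpha-L_\alpha\le2(2\sqrt{\hat vh}+h)/n$. By \eqref{eq:convex} and $L_{1/2}\le U_{1/2}\le U_\alpha$,
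\[
L_\alpha-L_{\alpha(1-\epsilon)}\le\frac{2\epsilon}{h-\log2}\,(U_\alpha-L_\alpha)\le\frac Cn\,\epsilon\big(\sqrt{\hat v/h}+1\big)\le\frac Cn .
\]
Thus $L^\star_\alpha\ge L_\alpha-C/n$. With Theorem~\ref{thm:upper}, this settles the case $v\ge32h$.

\emph{Small variance.}
Suppose $v<32h$, and put $\xi=\frac12\{\log\frac{1+v}{1+\hat v}\}_+$. We will verify \eqref{eq:hyp} for $L^\star_\alpha$ with
\[
\Delta=\tfrac14a\log h+C\log\log h+2\xi+\one\{\hat v>70h\}\log w .
\]
By \eqref{eq:vhat}, $\Pp(\hat v\le v/6)\le e^{-v/6}$ and $\Pp(\hat v>70h)\le e^{-6h}$. So the last two terms have bounded expectation. Since $w\ge\log h/C$, Lemma~\ref{lem:small} will then complete the proof.

Let $t=h-\log w\in[0,h]$, $c\in[0,12]$ and $m=\min\{a,B_c(t)\}$, and assume $m>0$. If $\hat v>70h$ or $c\ge1/\log h$, the required inequality follows from \eqref{eq:shift} and $L_\alpha^\star\ge L_\alpha-C/n$. If $c<1/h$, superadditivity of the geometric mean gives $G_{1/h}\ge G_c+1/h-c$, and hence $B_{1/h}(t)\ge B_c(t)-1/n$. It is therefore enough to treat the case
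\[
\hat v\le70h,\qquad1/h\le c\le1/\log h .
\]
Put
\[
\gamma=\tfrac14\log h+5\log\log h+\xi,\qquad m'=(m+c)e^{-\gamma/n}-c .
\]
Then $n(m-m')\le(m+c)\gamma\le\frac14a\log h+C\log\log h+2\xi$. So it suffices to show that $L_\alpha^\star\ge m'-C/n$, and we may assume $m'>0$. We have $S_c(m')\ge h-\log w+\gamma$. By \eqref{eq:w},
\begin{equation}\label{eq:wv}
\log w\le\tfrac12\log(1+\hat v)+\xi+2\log\log h .
\end{equation}
Let $\bu$ be the vector of Proposition~\ref{prop:K}(iii) at $(c,m')$. There are three cases.

If $\hat v<1$, then $\gamma>\log w$ by \eqref{eq:wv}. Proposition~\ref{prop:K}(i) gives $L_\alpha>m'$.

If $\|\bu\|_2\ge h^{1/4}$, Proposition~\ref{prop:K}(iii) and $w\le\sqrt{1+h}$ give $K(\bx;m')\le\alpha we^{-\gamma}h^{-1/4}<\alpha$. Again $L_\alpha>m'$.

Finally, suppose that $\hat v\ge1$ and $\|\bu\|_2<h^{1/4}$. Let $c'=c(1+\eta)$ be one of the two grid values adjacent to $c$, so that $|\eta|\le h^{-1/4}$. A direct calculation gives
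\[
S_{c'}(m')-S_c(m')=\sum_{i=1}^n\log(1-\eta'u_i),\qquad\eta'=\eta\,\frac{m'+c}{m'+c'} .
\]
Here $|u_i|\le1$ and $|\eta'|\le2h^{-1/4}\le1/2$. Choose the adjacent value for which $\eta\sum_iu_i\le0$. Since $\log(1-s)\ge-s-s^2$ for $|s|\le1/2$, we obtain
\[
S_{c'}(m')\ge S_c(m')-\eta'^2\|\bu\|_2^2\ge S_c(m')-4 .
\]
Choose $y=2^k\in(\hat v/2,\hat v]$, so that $(c',y)\in\calG$ and $1+\hat v\le4y$. By \eqref{eq:wv} and $|\calG|\le Ch^{1/4}\log^2h$,
\[
S_{c'}(m')\ge h+\tfrac14\log h+3\log\log h-\tfrac12\log(4y)-4\ \ge\ \log\frac{4A|\calG|}{\alpha\sqrt y},
\]
provided that $h_0$ is large enough. Hence $L^\star_\alpha\ge\widehat B_{c',y,\alpha/(4|\calG|)}\ge m'$. \qed

\end{document}
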